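\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\title{Absence of fast neutrino-antineutrino exchange in dense neutrino systems:\\ an exact many-body bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scattering induced by $Z$ exchange cannot interchange the spectra of neutrinos and antineutrinos at a ``fast'' rate, of first order in $G_F$. With all two-body terms kept below a momentum cutoff $\Lambda$, the flavor-summed momentum distribution of each species changes at a rate at most of order $G_F\Lambda^3(G_F\Lambda^2)^{1/2}$. This is the geometric mean of the refractive and collisional scales. The bound has explicit constants and holds for every initial state, every particle number and every time. Earlier arguments against fast exchange concerned the forward amplitude or the mean field. The present one also covers entanglement, quantum seeding, non-forward scattering, pairing, and fully developed flavor instabilities.
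\end{abstract}
\maketitle

\subsection*{1. Introduction}

``Fast'' flavor conversion in a neutrino cloud of density $n$ takes a time of order $(G_Fn)^{-1}$ \cite{fast}, and is driven by coherent forward scattering \cite{rs}. Sawyer \cite{saw} proposed a second fast process, a flavor singlet, in which $\nu$'s and $\bar\nu$'s trade momenta. Started by quantum fluctuations, it would equalize the $\nu$ and $\bar\nu$ spectra of $N$ particles in a time of order $(G_Fn)^{-1}\log N$. Fiorillo, Raffelt and Sigl \cite{frs} showed that the amplitude for this trade vanishes for massless neutrinos, so that the mean field has no term mixing $\nu$ with $\bar\nu$.

That removes the mechanism of ref.~\cite{saw}. It does not decide whether the cloud can reach the same outcome in some other way, since the amplitude vanishes at only one scattering angle. Exact few-body calculations that keep the other angles find momenta redistributed as quickly as flavor \cite{csy,fro}. A fast transfer of $\nu\bar\nu$ pairs between momentum modes has been reported \cite{hw}, and attributed to discretization on the basis of a linear mean-field analysis \cite{frs2}. Kinetic theory says that momentum redistribution is of order $G_F^2$, but it assumes that the correlations in question are unimportant.

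Here we answer the question from the $N$-body Schr\"odinger equation, with no assumption about the state. The flavor-summed spectra of $\nu$ and of $\bar\nu$ are separately frozen for all times short compared with a scale proportional to $G_F^{-3/2}$. The result is eq.~(\ref{main}). It is proved in secs.~4 and 5, with four supporting calculations in the supplemental material.

\subsection*{2. The interaction, with all scattering angles kept}

A label $i$ stands for a momentum $\bp_i$, a species $s_i=\nu$ or $\bar\nu$, and one of $F$ flavors $\alpha_i$. Sums over labels include $\int d^3p$, and $\{c_i,c_j^\dagger\}=\delta_{ij}$ includes $\delta^3(\bp_i-\bp_j)$. Space is infinite, and the cloud may have any size and shape.

A four-Fermi Hamiltonian needs a cutoff. We keep the momenta in a measurable set $S$ contained in the ball $|\bp|\le\Lambda$, and define
\begin{equation}
n_S=\int_S\frac{d^3p}{(2\pi)^3}\le\frac{\Lambda^3}{6\pi^2}.
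\end{equation}
This is the density of one species and flavor when all the retained modes are full. The set may be the whole ball or, for a beam model, a union of narrow cones.

The Hamiltonian is $H=H_0+H_1+V$, with $H_0=\sum_i|\bp_i|c_i^\dagger c_i$. The one-body term $H_1$ describes vacuum mixing and uniform matter. It is given by a Hermitian flavor matrix $h$, which may depend on momentum and species, with $\|h\|\le\omega$. The interaction is the complete $2\to2$ part of the neutral-current coupling,
\begin{equation}
V=\frac14\sum_{1234}v_{12,34}\,c_1^\dagger c_2^\dagger c_4c_3,\qquad
v_{12,34}=\frac{\delta^3(\bp_1+\bp_2-\bp_3-\bp_4)}{(2\pi)^3}\,M_{12,34}.
\label{V}
\end{equation}
Let $u(\bp)$ be the unit two-component spinor of negative helicity. Put $\langle ij\rangle=\epsilon_{ab}u_a(\bp_i)u_b(\bp_j)$, so that $|\langle ij\rangle|^2=(1-\cos\theta_{ij})/2$, and put $d_{ij}=\delta_{\alpha_i\alpha_j}$. Part 1 of the supplement gives
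\begin{align}
M_{12,34}&=2\sqrt2\,G_F\,\langle12\rangle^*\langle34\rangle\,(d_{13}d_{24}+d_{14}d_{23})
&&\text{for four $\nu$'s},\label{M1}\\
M_{12,34}&=-2\sqrt2\,G_F\,\langle14\rangle^*\langle32\rangle\,(d_{13}d_{24}+d_{12}d_{34})
&&\text{for $s_1=s_3=\nu$, $s_2=s_4=\bar\nu$}.\label{M2}
\end{align}
Interchanging $\nu$ and $\bar\nu$ replaces $M$ by $M^*$. The other nonzero elements follow from antisymmetry in $(1,2)$ and in $(3,4)$.

The exact trade of ref.~\cite{saw} is the point $\bp_1=\bp_4$ in (\ref{M2}), where $\langle14\rangle=0$. This is the zero found in ref.~\cite{frs}. The point $\bp_1+\bp_2=0$ gives the pairing interaction of refs.~\cite{hw,frs2}, which does not vanish.

\subsection*{3. Stability of the spectra of a neutrino cloud}

We describe the flavor-summed momentum distribution of species $s$ by its Fourier transform,
\begin{equation}
\Phi_s(\by,t)=\frac1N\sum_\alpha\int d^3p\;e^{i\bp\cdot\by}\,
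\big\langle c^\dagger_{s\alpha}(\bp)c_{s\alpha}(\bp)\big\rangle_t ,
\end{equation}
where $N=N_\nu+N_{\bar\nu}$. This function determines the distribution, and its value at $\by$ probes structure on the momentum scale $1/|\by|$. Define
\begin{equation}
g=2\sqrt2\,(F+\sqrt F)\,G_F,\qquad
\mu=6gn_S+2\omega,\qquad
\Gamma=\frac{g^2n_S\Lambda^2}{\pi}\,(3+\Lambda|\by|).
\label{const}
\end{equation}
Here $\mu$ is a refractive scale and $\Gamma$ is a collisional scale. Our result is the following.

\emph{For every $N$, every initial state, every $\by$ and every $t\ge0$, the exact evolution under $H$ satisfies, for $s=\nu$ and for $s=\bar\nu$,}
\begin{equation}
\big|\Phi_s(\by,t)-\Phi_s(\by,0)\big|\le\sqrt{2\Gamma t\,(1+\mu t)}\,.
\label{main}
\end{equation}

The right side is at most $R\,[t+1/(2\mu)]$, where $R=\sqrt{2\Gamma\mu}$. A change of size $\Delta$ therefore requires a time
\begin{equation}
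t\ge\frac{\Delta}{R}-\frac1{2\mu},\qquad\text{with}\qquad
R=gn_S\Big[\frac{12}{\pi}\,g\Lambda^2\,(3+\Lambda|\by|)\Big]^{1/2}\quad\text{for }\omega=0.
\label{time}
\end{equation}
Any $\omega$ of order $gn_S$ changes only the numerical coefficient. At fixed filling $n/n_S$ and fixed resolution $\Lambda|\by|$, the rate $R$ is below the fast rate $G_Fn$ by a factor of order $(G_F\Lambda^2)^{1/2}$.

As an example, take two beams. Initially $N/2$ neutrinos have momenta within $\delta$ of $\bp$, and $N/2$ antineutrinos have momenta within $\delta$ of $\bq$, where $\delta<|\bp-\bq|/2$. Let $w(t)$ be the fraction of the neutrinos found later within $\delta$ of $\bq$. Choose $\by=\pi(\bq-\bp)/|\bq-\bp|^2$ and put $C=\cos(\delta|\by|)$. The real part of $e^{-i\bp\cdot\by}\Phi_\nu$ is at least $C/2$ initially, and at most $(1-w-wC)/2$ at time $t$. The difference is at least $w-(1-C)$, so
\begin{equation}
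w(t)\le\frac{\pi^2\delta^2}{2|\bp-\bq|^2}+R\Big(t+\frac1{2\mu}\Big).
\label{beams}
\end{equation}
Ref.~\cite{saw} has $w\simeq1$ at $t\sim(G_Fn)^{-1}\log N$. At that time the last term of (\ref{beams}) is of order $(n_S/n)(G_F\Lambda^2)^{1/2}\log N$. At fixed filling this tends to zero with the coupling, even if $N$ grows as any power of $1/(G_F\Lambda^2)$. Thus narrow beams do not turn over on the fast time scale, whatever the seed.

\subsection*{4. The mean field replaced by an inequality}

It suffices to prove (\ref{main}) for $s=\nu$, since none of our estimates distinguishes $M$ from $M^*$. We may also take a normalized pure state $\Psi$ with definite $N\ge2$. Mixtures follow by averaging, and the case $N=1$ is trivial. At fixed $N$ all the operators in this section are bounded.

Write $N\Phi_\nu=\langle O\rangle$, with $O=\sum_i\phi_ic_i^\dagger c_i$, where $\phi_i=e^{i\bp_i\cdot\by}$ for a $\nu$ and $\phi_i=0$ for a $\bar\nu$. This operator commutes with $H_0$ and $H_1$. Its time derivative is the two-body operator $J=i[V,O]$, whose kernel is
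\begin{equation}
i\,v_{12,34}\,(\phi_3+\phi_4-\phi_1-\phi_2).
\label{J}
\end{equation}
For a time $\tau>0$, to be chosen later, let
\begin{equation}
K=\int_0^\infty dt'\,e^{-t'/\tau}\,e^{iH_0t'}Je^{-iH_0t'} .
\label{K}
\end{equation}
This is again a two-body operator. Integration by parts gives $i[H_0,K]=K/\tau-J$. Hence, exactly,
\begin{equation}
\frac{d}{dt}\langle O+K\rangle=\frac{\langle K\rangle}{\tau}+i\big\langle[V+H_1,K]\big\rangle .
\label{eom}
\end{equation}

The last term contains three-body correlations, and we need to bound it in proportion to $N$. For this we pass to first quantization. A two-body operator is $Q=\sum_{m<l}q^{(ml)}$, where $q^{(ml)}=q^{(lm)}$ acts on particles $m$ and $l$. The part of $Q$ that involves particle $m$ is $Q^{(m)}=\sum_{l\ne m}q^{(ml)}$. Define
\begin{equation}
\cA(Q)=\sup_\Psi\|Q^{(1)}\Psi\|,\qquad
\cB(Q)=\sup_\Psi\sqrt{N-1}\,\|q^{(12)}\Psi\|,
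\end{equation}
with the suprema taken over normalized antisymmetric states. In sec.~5 we prove that, for every $N$,
\begin{equation}
\cA(V)\le\tfrac52\,gn_S,\qquad
\cB(V)\le\tfrac{\sqrt5}{2}\,gn_S,\qquad
\cA(K)\le\sqrt{\Gamma\tau},\qquad
\cB(K)\le\sqrt{\tfrac23\Gamma\tau}.
\label{est}
\end{equation}
The same bounds hold for $K^\dagger$, which is $K$ with $\by$ reversed.

Since $K=\frac12\sum_mK^{(m)}$, we have
\begin{equation}
|\langle K\rangle|\le\tfrac12N\sqrt{\Gamma\tau}.
\label{Kb}
\end{equation}
Let $\kappa^{(ml)}$ denote the pair terms of $K$. Operators on disjoint sets of particles commute, so
\begin{equation}
[V+H_1,K]=\sum_m\big[V^{(m)}+h^{(m)},K^{(m)}\big]-\sum_{m<l}\big[v^{(ml)},\kappa^{(ml)}\big].
\end{equation}
The second sum corrects for the terms in which the two pairs coincide, which the first sum counts twice. Applying the Schwarz inequality to each product gives
\begin{equation}
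\big|\big\langle[V+H_1,K]\big\rangle\big|
\le N\sqrt{\Gamma\tau}\,\Big(5gn_S+2\omega+\sqrt{\tfrac56}\,gn_S\Big)
\le N\mu\sqrt{\Gamma\tau}.
\label{Cb}
\end{equation}

The bounds (\ref{Kb}) and (\ref{Cb}) hold in every state, and so they hold at every instant of the exact evolution. Integrating (\ref{eom}), we find
\begin{equation}
|\Phi_\nu(\by,t)-\Phi_\nu(\by,0)|\le\sqrt{\Gamma\tau}\,\Big(1+\frac{t}{2\tau}+\mu t\Big).
\end{equation}
The choice $\tau=t/[2(1+\mu t)]$ gives (\ref{main}).

\subsection*{5. Three channels: pair, direct and exchange}

It remains to prove (\ref{est}). Its essential content is that $\cA(K)$ grows only as $\sqrt\tau$, although the integral (\ref{K}) extends over a time $\tau$.

For an operator $Q$ of the form (\ref{V}), with antisymmetric kernel $q$, introduce
\begin{equation}
T_1=[c_1,Q],\qquad
B_{12}=\frac12\sum_{34}q_{12,34}\,c_4c_3,\qquad
D_{13}=\sum_{24}q^*_{12,34}\,c_4^\dagger c_2 .
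\end{equation}
The kernel of $q^{(12)}$ is $q_{12,34}/2$, and $c_1$ fixes the first argument of $\sqrt N\,\Psi$. It follows that
\begin{equation}
\sum_1\|T_1\Psi\|^2=N\|Q^{(1)}\Psi\|^2,\qquad
\sum_{12}\|B_{12}\Psi\|^2=N(N-1)\|q^{(12)}\Psi\|^2 .
\label{dict}
\end{equation}
Because $T_1$ is odd in the Fermi operators, the three-body term cancels in $T_1^\dagger T_1+T_1T_1^\dagger$. Part 2 of the supplement evaluates what is left and obtains
\begin{equation}
\sum_1\|T_1\Psi\|^2\le\sum_{12}\|B_{12}\Psi\|^2+\sum_{13}\|D_{13}\Psi\|^2 .
\label{key}
\end{equation}
Only bilinears now have to be estimated.

Call the two labels displayed on $B$ or $D$ open, and the two summed labels closed. We divide $B$ and $D$ into pieces by fixing the species of all four labels. For $Q=K$ we also split the factor $\phi_3+\phi_4-\phi_1-\phi_2$ into single terms. There are three channels, and in each we keep track of a weight $Z$ that depends only on the open momenta.

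a) The \emph{pair} channel is $B$. Each $\nu$ label contributes one term $\phi_i$, of modulus one. We set $Z=1$.

b) The \emph{direct} channel is $D$ with $s_1=s_3$, and hence $s_2=s_4$. With $\bk=\bp_1-\bp_3=\bp_4-\bp_2$,
\begin{equation}
\phi_3+\phi_4-\phi_1-\phi_2=(1-e^{i\bk\cdot\by})(\phi_3-\phi_2).
\end{equation}
We split only the last factor, and set $Z=|1-e^{i\bk\cdot\by}|^2$.

c) The \emph{exchange} channel is $D$ with $s_1\ne s_3$. The factor has two nonzero terms, and they do not cancel at $\bk=0$. But (\ref{M2}), with labels 3 and 4 interchanged, contains $\langle13\rangle^*$. We set $Z=|\langle13\rangle|^2$.

Let $\bp$ and $\bp'$ be the open momenta. The weighted density of states of the open pair is
\begin{equation}
\rho(\bP,E)=\int\frac{d^3p}{(2\pi)^2}\;Z\;\delta\big(E-|\bp|\mp|\bp'|\big),\qquad \bP=\bp'\pm\bp,
\label{rho}
\end{equation}
with both momenta in $S$. The upper signs apply to $B$ and the lower signs to $D$. Part 3 of the supplement shows that each piece $Y$, with the factor $\frac12$ in $B$ left out, satisfies
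\begin{equation}
\sum_{\rm open}\|Y\Psi\|^2\le g^2n_SN_s\,W,\qquad
W=\begin{cases}n_S&\text{for }Q=V,\\[2pt] \frac12\tau\sup\rho&\text{for }Q=K.\end{cases}
\label{piece}
\end{equation}
The sum is over the open momenta and flavors. $N_s$ is the mean number of particles of the species annihilated by the rightmost operator in $Y$. Part 4 gives
\begin{equation}
\rho_{\rm pair}\le\frac{\Lambda^2}{2\pi},\qquad
\rho_{\rm direct}\le\frac{\Lambda^3|\by|}{3\pi},\qquad
\rho_{\rm exchange}\le\frac{\Lambda^2}{16\pi}.
\label{dos}
\end{equation}

Without the weight $Z$, the last two densities would diverge as $1/|\bk|$. This divergence is how coherent forward scattering, and with it a fast process, would enter. In the direct channel it is removed because $O$ does not distinguish flavors. In the exchange channel it is removed by the helicity zero.

We now add the pieces for each choice of open species, using the triangle inequality. The table lists the resulting bounds on $(\sum_{\rm open}\|B\Psi\|^2)^{1/2}$ and $(\sum_{\rm open}\|D\Psi\|^2)^{1/2}$, in units of $g\sqrt{n_SW}$.
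\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
channel & open species & $Q=V$ & $Q=K$\\ \hline
pair & $\nu\,\nu$ & $\frac12\sqrt{N_\nu}$ & $2\sqrt{N_\nu}$\\
 & $\bar\nu\,\bar\nu$ & $\frac12\sqrt{N_{\bar\nu}}$ & $0$\\
 & $\nu\,\bar\nu$ & $\sqrt{N_\nu}$ & $2\sqrt{N_\nu}$\\
 & $\bar\nu\,\nu$ & $\sqrt{N_{\bar\nu}}$ & $2\sqrt{N_{\bar\nu}}$\\
direct & $\nu\,\nu$ & $\sqrt{N_\nu}+\sqrt{N_{\bar\nu}}$ & $2\sqrt{N_\nu}+\sqrt{N_{\bar\nu}}$\\
 & $\bar\nu\,\bar\nu$ & $\sqrt{N_\nu}+\sqrt{N_{\bar\nu}}$ & $\sqrt{N_\nu}$\\
exchange & $\nu\,\bar\nu$ & $\sqrt{N_{\bar\nu}}$ & $2\sqrt{N_{\bar\nu}}$\\
 & $\bar\nu\,\nu$ & $\sqrt{N_\nu}$ & $2\sqrt{N_\nu}$\\ \hline
\end{tabular}
\end{center}
In the two mixed pair rows, the two orderings of the closed species contribute equally and cancel the factor $\frac12$. Either annihilator may then be put on the right, and we have made opposite choices in the two rows.

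For $V$, the squared entries in the three channels sum to at most $\frac54N$, $4N$ and $N$. For $K$ they sum to at most $8N$, $6N$ and $4N$. Eqs.~(\ref{dict}), (\ref{key}), (\ref{piece}) and (\ref{dos}) then give
\begin{align}
\cB(V)^2&\le\tfrac54\,g^2n_S^2,&
\cA(V)^2&\le\tfrac{25}{4}\,g^2n_S^2,\nonumber\\
\cB(K)^2&\le\frac{2g^2n_S\Lambda^2\tau}{\pi},&
\cA(K)^2&\le\frac{g^2n_S\Lambda^2\tau}{\pi}\Big(2+\Lambda|\by|+\frac18\Big).
\end{align}
These imply (\ref{est}), and the proof of (\ref{main}) is complete.

\subsection*{6. Consequences for supernovae and the early universe}

The observational prediction of ref.~\cite{saw} was the fast equalization of the $\nu$ and $\bar\nu$ energy spectra in each flavor. That would also equalize their flavor sums $f_\nu(E)$ and $f_{\bar\nu}(E)$, which we count per particle of the cloud. The average of $\Phi_s$ over the directions of $\by$, at $|\by|=r$, is
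\begin{equation}
\overline\Phi_s(r)=\int dE\,f_s(E)\,\frac{\sin Er}{Er}.
\end{equation}
This sine transform determines $f_s$, and it obeys (\ref{main}). If the two transforms initially differ by $\Delta$ at some $r$, they cannot become equal before $t=\Delta/(2R)-1/(2\mu)$. There is thus no equalization at first order in $G_F$. This remains true when a fast flavor instability has saturated and made the cloud inhomogeneous, since the proof makes no reference to a background state.

The bound is uniform in the size of the cloud, so it applies equally to a large, nearly isotropic region of the early universe. Overlapping $\nu$ and $\bar\nu$ flows with different spectra cannot interchange those spectra at a fast rate.

To indicate the size of the constants, take $\Lambda=30$~MeV, $1/|\by|=5$~MeV and $\omega=0$. Then (\ref{time}) gives $R\simeq0.008\,G_Fn_S$ for one flavor and $R\simeq0.03\,G_Fn_S$ for three. The comparison is with $n_S$ because an arbitrary state may fill the available modes locally. For a dilute gas, with $n/n_S$ of a few percent or less, these numbers are not restrictive by themselves. What is established at every fixed filling is the order of the rate in $G_F$.

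\subsection*{7. Relation to earlier work}

The closest result is that of ref.~\cite{frs}. It found the helicity zero, traced the nonzero amplitude of ref.~\cite{saw} to an incorrect spinor, and showed that the Hartree-Fock Hamiltonian does not mix $\nu$ and $\bar\nu$. We use that zero in case c) of sec.~5. The new step is from a property of one amplitude to a bound on the exact evolution of all states.

Ref.~\cite{frs2} found, in linearized mean-field theory, that a pairing instability in the continuum requires a discontinuous distribution. Eq.~(\ref{main}) needs neither linearization nor smoothness. It bounds the redistribution of momenta that pairing can cause, including in the many-body and multi-flavor settings left open in ref.~\cite{hw}.

Refs.~\cite{csy,fro} use the interaction (\ref{M1}) on small momentum grids, and find comparable time scales for flavor and momentum. On a grid, (\ref{rho}) is a sum of delta functions and (\ref{dos}) fails, so there is no conflict. Eq.~(\ref{main}) shows that in the three-dimensional continuum, at fixed filling, no redistribution of the flavor-summed momenta survives at order $G_F$.

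The tools of the proof have precedents. Adding $K$ to $O$ is the usual first step of a normal-form transformation, with a regulated energy denominator. The use of the anticommutator of cubic Fermi operators goes back to Bell \cite{bell}, and appears in the static operator bounds of Hastings and O'Donnell \cite{ho} and Christiansen \cite{chr}. Bounding a time integral through a density of states is Kato's smoothing argument \cite{kato}. The mathematical work on the kinetic regime of weakly interacting fermions that we know of treats special states, namely quasifree, thermal or close to a Fermi ball \cite{math}. We know of no earlier bound of the form (\ref{main}) for arbitrary states.

\section*{Supplemental Material}

\subsection*{1. The matrix elements (\ref{M1}) and (\ref{M2})}

For left-handed two-component fields, with repeated indices summed, the coupling is
\begin{equation}
\frac{G_F}{\sqrt2}\int d^3x:\!(\psi_\alpha^\dagger\bar\sigma^\mu\psi_\alpha)(\psi_\beta^\dagger\bar\sigma_\mu\psi_\beta)\!:
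\;=\sqrt2\,G_F\,\epsilon_{ac}\epsilon_{bd}\int d^3x:\!\psi^\dagger_{\alpha a}\psi_{\alpha b}\psi^\dagger_{\beta c}\psi_{\beta d}\!:\,,
\label{fierz}
\end{equation}
where we used $\bar\sigma^\mu_{ab}\bar\sigma_{\mu\,cd}=2\epsilon_{ac}\epsilon_{bd}$. A massless $\nu$ and $\bar\nu$ of equal momentum have the same spinor in the field expansion. Thus $\psi=A+\bar A^\dagger$, with
\begin{equation}
A_{\alpha a}=\int_S\frac{d^3p}{(2\pi)^{3/2}}\,u_a\,c_{\nu\alpha}\,e^{i\bp\cdot\bx},\qquad
\bar A_{\alpha a}=\int_S\frac{d^3p}{(2\pi)^{3/2}}\,u_a^*\,c_{\bar\nu\alpha}\,e^{i\bp\cdot\bx}.
\end{equation}
The terms of (\ref{fierz}) with two creators and two annihilators are $\sqrt2\,G_F\,\epsilon_{ac}\epsilon_{bd}\int d^3x$ acting on
\begin{equation}
A^\dagger_{\alpha a}A^\dagger_{\beta c}A_{\beta d}A_{\alpha b}
+\bar A^\dagger_{\alpha b}\bar A^\dagger_{\beta d}\bar A_{\beta c}\bar A_{\alpha a}
-2A^\dagger_{\alpha a}\bar A^\dagger_{\beta d}\bar A_{\beta c}A_{\alpha b}
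+2A^\dagger_{\alpha a}\bar A^\dagger_{\alpha b}\bar A_{\beta c}A_{\beta d}.
\end{equation}
Label the operators in each product $1,2,4,3$ from left to right. The first product gives $\langle12\rangle^*\langle34\rangle d_{13}d_{24}$, which yields (\ref{M1}) on antisymmetrization. The second gives its complex conjugate. The last two give $-2\langle14\rangle^*\langle32\rangle d_{13}d_{24}$ and $2\langle14\rangle^*\langle23\rangle d_{12}d_{34}$, which together yield (\ref{M2}).

As a check, forward scattering of distinct flavors gives the familiar $\pm\sqrt2\,G_F(1-\cos\theta)$, and equal flavors give twice this.

\subsection*{2. The inequality (\ref{key})}

Fix the label 1 and suppress it, writing $t_{j,kl}=q_{1j,kl}$. Then
\begin{equation}
T=\sum_jc_j^\dagger B_j,\qquad B_j=\frac12\sum_{kl}t_{j,kl}\,c_lc_k,\qquad
D_k=\sum_{jl}t^*_{j,kl}\,c_l^\dagger c_j .
\end{equation}
The $B_j$ commute with all annihilators. One use of $c_jc_m^\dagger=\delta_{jm}-c_m^\dagger c_j$ therefore gives
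\begin{equation}
T^\dagger T+TT^\dagger=\sum_jB_j^\dagger B_j+\sum_{mj}c_m^\dagger[B_m,B_j^\dagger]c_j .
\end{equation}
The commutator is
\begin{equation}
[B_m,B_j^\dagger]=\frac12\sum_{kl}t_{m,kl}t^*_{j,kl}-\sum_{klr}t_{m,kl}t^*_{j,kr}\,c_r^\dagger c_l .
\end{equation}
Introduce the positive operator $L=\sum_{mjkl}t_{m,kl}t^*_{j,kl}\,c_m^\dagger c_j$. Normal ordering gives
\begin{equation}
\sum_kD_k^\dagger D_k=L-\sum_{mjklr}t_{m,kl}t^*_{j,kr}\,c_m^\dagger c_r^\dagger c_lc_j .
\end{equation}
Combining the last three equations,
\begin{equation}
T^\dagger T+TT^\dagger+\tfrac12L=\sum_jB_j^\dagger B_j+\sum_kD_k^\dagger D_k .
\label{ident}
\end{equation}
Our kernels are bounded functions on a bounded set, times a momentum delta function. Each of the five terms of (\ref{ident}) therefore has a finite expectation at fixed $N$. Dropping the positive terms $TT^\dagger$ and $L/2$, and summing over the label 1, gives (\ref{key}).

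\subsection*{3. The estimate (\ref{piece})}

Take one of the two flavor terms of $M$ at a time. Each closed label, of given species and flavor, appears through a field
\begin{equation}
\chi_a(\bx)=\int_S\frac{d^3p}{(2\pi)^{3/2}}\,\eta_a(\bp)\,c(\bp)\,e^{i\bp\cdot\bx},\qquad |\eta_1|^2+|\eta_2|^2=1 .
\end{equation}
Here $\eta$ is $u$ or $u^*$, multiplied by a phase $e^{\pm i\bp\cdot\by}$ if that label carries one. The anticommutation relations give $\sum_a\|\chi_a(\bx)\|^2=n_S$. Also, $\sum_a\int d^3x\,\chi_a^\dagger\chi_a$ is the number operator for that species and flavor. The contribution to $Y$ has the form
\begin{equation}
\frac{2\sqrt2\,G_F}{(2\pi)^3}\sum_rz_r(\bp,\bp')\,\widetilde X_r(\bP),\qquad
\widetilde X_r(\bP)=\int d^3x\,e^{-i\bP\cdot\bx}X_r(\bx),
\label{Y}
\end{equation}
apart from the time integral in the case of $K$.

Let $\chi^\sharp$ mean $\chi$ for $B$ and $\chi^\dagger$ for $D$. There are two possible spinor structures. If one bracket contains both open labels, there is a single $r$, and $X=\epsilon_{ab}\chi_a^\sharp\chi'_b$. If each bracket contains one open label, then $r=(a,b)$ and $X_r=\chi_a^\sharp\chi'_b$, while $z_r$ contains one component of each of two unit spinors. In either case $\sum_r|z_r|^2\le1$ for $V$, and $\sum_r|z_r|^2\le Z$ for $K$. In either case, too, the Schwarz inequality gives, at fixed closed flavors,
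\begin{equation}
\sum_r\|X_r(\bx)\Psi\|^2\le n_S\sum_b\|\chi'_b(\bx)\Psi\|^2 .
\label{local}
\end{equation}

There are also two possible flavor structures. Define
\begin{equation}
I(\Psi)=\sum_{\text{open flavors}}\;\sum_r\int d^3x\,\|X_r(\bx)\Psi\|^2 .
\end{equation}
If the flavor deltas tie open labels to closed ones, (\ref{local}) gives $I\le Fn_SN_s$. If they tie the two open labels together, $X_r$ is a sum over $F$ closed flavors. The Schwarz inequality for that sum costs a factor $F$, and the open flavor costs another, so $I\le F^2n_SN_s$. At most one of the two terms of $M$ is of the second kind.

For $V$, apply the Schwarz inequality to the sum over $r$ in (\ref{Y}). Integrate over $\bp$ at fixed $\bP$, and use Plancherel's theorem in $\bP$. The sum of squared norms over the open labels is then at most $8G_F^2\,n_S\,I(\Psi)$.

For $K$, the vector $\widetilde X_r(\bP)\Psi$ is replaced by
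\begin{equation}
\xi_r(\bP,E)=\int_0^\infty dt'\,e^{-t'/\tau\pm iEt'}\,e^{iH_0t'}\widetilde X_r(\bP)\,e^{-iH_0t'}\Psi,
\qquad E=|\bp|\pm|\bp'| .
\end{equation}
This depends on the open momenta only through $\bP$ and $E$. The sum of squared norms is therefore at most
\begin{equation}
8G_F^2\sum_{\text{open flavors}}\sum_r\int\frac{d^3P}{(2\pi)^3}\int\frac{dE}{2\pi}\,\rho(\bP,E)\,\|\xi_r(\bP,E)\|^2
\le8G_F^2\,\sup\rho\int_0^\infty dt'\,e^{-2t'/\tau}\,I(e^{-iH_0t'}\Psi),
\end{equation}
by Plancherel's theorem in $E$ and in $\bP$. Free evolution preserves $N_s$, so the bounds on $I$ are unchanged, and the integral supplies a factor $\tau/2$.

In both cases the triangle inequality for the two flavor terms produces the coefficient $2\sqrt2\,G_F(F+\sqrt F)=g$. This proves (\ref{piece}).

\subsection*{4. The densities of states (\ref{dos})}

Write $p=|\bp|$, $p'=|\bp'|$ and $P=|\bP|>0$. We may enlarge $S$ to the whole ball. At fixed $\bP$, integration over the azimuth gives $d^3p=2\pi\,pp'\,dp\,dp'/P$, on the region $|p-p'|\le P\le p+p'$. Thus
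\begin{equation}
\rho\le\frac1{2\pi P}\int dp\;p\,p'\,Z,\qquad p\pm p'=E,\quad p,p'\le\Lambda .
\end{equation}

In the pair channel, $pp'\le\Lambda^2$, and the condition $|p-p'|\le P$ confines $p$ to an interval of length $P$. This gives $\Lambda^2/2\pi$.

In the direct channel, $P=|\bk|$ and $Z\le2P|\by|$. Taking the larger of $p$ and $p'$ as the variable, we have $\int dp\,pp'\le\Lambda^3/3$. This gives $\Lambda^3|\by|/3\pi$.

In the exchange channel, $pp'Z=(P^2-E^2)/4\le P^2/4$. The larger of $p$ and $p'$ lies between $P/2$ and $\Lambda$. Hence $\rho\le P(\Lambda-P/2)/8\pi\le\Lambda^2/16\pi$.

\subsection*{5. Remarks on extensions and limitations}

Two extensions need no new estimates. First, $h$ may be any Hermitian one-particle operator on the retained modes with $\|h\|\le\omega$. It may, for example, describe nonuniform matter or a Majorana spin flip. Eq.~(\ref{eom}) then gains the term $i\langle[H_1,O]\rangle$, and the right side of (\ref{main}) gains $\|[h,\phi]\|\,t$.

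Second, the spinor factors in (\ref{M1}) and (\ref{M2}) do not depend on the flavor structure of the left-handed currents. For a nonstandard flavor structure, apply part 3 to each assignment of four flavors separately. Eq.~(\ref{main}) then holds with $g$ equal to the sum of the moduli of the coefficients that multiply the spinor factor in $M$, maximized over species. Nonstandard couplings of left-handed currents therefore cannot restore the fast exchange.

The result does not constrain individual flavors. If $\phi$ depends on flavor, the cancellation in case b) fails, as it must if fast flavor conversion is to occur. The result also says nothing about structure finer than $1/|\by|\sim gn_S$, where $\Gamma$ becomes comparable to $\mu$.

The cutoff is part of the Hamiltonian, and the constants depend on it. As in refs.~\cite{saw,csy,fro}, we have left out the $1\leftrightarrow3$ and $0\leftrightarrow4$ terms of (\ref{fierz}), which for non-collinear momenta cannot conserve kinetic energy. We have not treated helicity-flipping mass corrections to the two-body interaction; for many-body helicity conversion see ref.~\cite{xu}. Nor have we treated scalar couplings of Majorana neutrinos, which can produce $\nu$-$\bar\nu$ instabilities \cite{ks}.

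Finally, we do not claim that the power $G_F^{3/2}$ is attained. Kinetic theory suggests that the true rate is of order $G_F^2$, and a proof of that for arbitrary states remains open.

\end{document}
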